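\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}
\newtheorem{facts}[definition]{Facts}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\ev}{\mathrm{ev}}
\renewcommand\labelenumi{\rm\theenumi)}
\renewcommand\theenumi{\alph{enumi}}

\begin{document}

\begin{center}
{\Large\bf The adiabatic groupoid as a pseudodifferential extension:\\[3pt] a proof by resolvents}
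\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\medskip

Let a Lie groupoid $\cG$ with compact base act on a $C^*$-algebra $A$. Debord and Skandalis proved that the crossed product of $A$ by the adiabatic groupoid of $\cG$ is a pseudodifferential extension, in Baaj's sense, of a crossed product $\Psi^*(\cG,A)\rtimes\R$. We give a short proof of this theorem. Both algebras consist of families of operators indexed by $u>0$. Without coefficients, they are extensions of $C_0(\gA^*\cG)$ by the same ideal, and both contain a resolvent $(1+u^2D^2)^{-1}$ and its first derivatives. By the Stone--Weierstrass theorem they are equal. Multiplying by $A$ gives the general case.

\section{Introduction}

Connes' tangent groupoid \cite[section II.5]{Connes} deforms the operators on a compact manifold into functions on its cotangent bundle. Monthubert and Pierrot \cite{MP}, and Nistor, Weinstein and Xu \cite{NWX}, attached such a deformation to any Lie groupoid $\cG$: the \emph{adiabatic groupoid} $\cG_{ad}$. Like the algebra $\Psi^*(\cG)$ of order $0$ pseudodifferential operators, the algebra $C^*(\cG_{ad})$ encodes the analytic index.

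Debord and Skandalis found a much closer relation between these two algebras. In \cite{DS1} they identified an ideal $J(\cG)$ of $C^*(\cG_{ad})$ with a crossed product $\Psi^*(\cG)\rtimes_\beta\R$, where $\beta$ is conjugation by the imaginary powers of an elliptic operator $D$ of order $1$. In \cite{DS2} they let $\cG$ act on a $C^*$-algebra $A$ and described the whole adiabatic algebra by means of Baaj's extension \cite{Baaj}. Their main theorem \cite[Theorem 5.6]{DS2} gives an $\R_+^*$-equivariant isomorphism of exact sequences
$$\xymatrix@C=16pt{
0\ar[r]&\Psi^*(\cG,A)\rtimes_\beta\R\ar[r]\ar[d]^{\simeq}&\Psi^*(\Psi^*(\cG,A),\beta,\R,0,A)\ar[r]\ar[d]^{\simeq}&A\ar[r]\ar@{=}[d]&0\\
0\ar[r]&J(\cG,A)\ar[r]&(A\otimes C_0(\R_+))\rtimes\cG_{ad}\ar[r]&A\ar[r]&0.}$$

Their proof draws on three results of \cite{DS1}: the expression of pseudodifferential operators as integrals of Schwartz functions on $\cG_{ad}$, the action of $\Psi^*(\cG)$ on $J(\cG)$ by multipliers, and the construction of an unbounded multiplier of $C^*(\cG_{ad})$. It also uses Vassout's theorem on complex powers, a study of the derivation defined by $\ln D$, and a symbol sequence with coefficients, which has to be established first. Cren \cite{Cren} carried the construction of the left vertical arrow over to filtered manifolds, without coefficients. In that setting Ewert \cite{Ewert} had obtained a related Morita equivalence from generalized fixed point algebras.

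The proof given here (Theorem \ref{main}) needs none of these ingredients. Its analytic part consists of two resolvent identities for $R_u=(1+u^2D^2)^{-1}$.
\begin{itemize}
\item The first shows that $R_u$ commutes up to $O(u)$ with a total subset of the generators of $\Psi^*(\cG,A)$. One integral then yields the action $\beta$.
\item The second shows that $R_u$ and $uXR_u$, for $X$ a section of the algebroid, define elements of $C^*(\cG_{ad})$.
\end{itemize}
These families visibly belong to Baaj's algebra too, and their symbols separate the points of $\gA^*\cG$. This proves the theorem without coefficients, and the general case follows formally. The symbol sequence with coefficients comes out as a corollary. Apart from generalities on crossed products and Baaj's exact sequence, which is part of the statement, we quote only the basic scalar calculus and the self-adjointness of elliptic operators (Facts \ref{calculus}).

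\medskip
Several ideas are borrowed. The smoothing of elements of $A$, the use of essential ideals, and the untwisting of $\beta$ on $A\rtimes\cG$ are all in \cite{DS2}. Elliptic theory on $\cG_{ad}$ is already used in \cite{DS1,DS2}, and families $f(uD)$ are familiar from Higson's proof of the index theorem \cite{Higson}. Estimating commutators through an integral of resolvents is the method of Baaj and Julg \cite{BJ}. Generating an algebra of operators by functions, vector fields and a resolvent goes back to Cordes' comparison algebras \cite{Cordes}, and a similar step occurs for Lie groups in \cite[section 3.2]{DS2}. Our contribution is to compare the two algebras through common generators, and to deduce the theorem with coefficients from the scalar one.

\medskip
Section 2 reviews the crossed products by $\cG$ and $\cG_{ad}$. In section 3 we realize Baaj's extension as an algebra of families. The action $\beta$ is constructed in section 4, and the theorem is proved in section 5.

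\begin{notation}
As in \cite[section 5]{DS2}, $\cG$ is a Hausdorff Lie groupoid with compact base $M$. We denote by $\gA\cG$ its algebroid, by $\gA^*\cG$ the dual bundle and by $S^*\gA\cG$ the bundle of half lines in $\gA^*\cG$. Groupoid $C^*$-algebras and crossed products are either all full or all reduced.

We write $\cM(C)$ for the multiplier algebra of $C$, and $\overline{C\cdot C'}$ for the closed linear span of a set of products. If $K$ is an essential ideal of $C$, then $\cM(C)\subset\cM(K)$. A multiplier of $C_0(\R_+^*,C)$ is a bounded, strictly continuous family in $\cM(C)$, and the parameter of such a family is always called $u$.
\end{notation}

\section{Groupoid actions and their crossed products}

\subsection{Differentiable elements}

Let $\alpha$ be a continuous action of $\cG$ on a $C(M)$-algebra $A$ in the sense of Le Gall \cite{LeGall}, with isomorphisms $\alpha_\gamma:A_{s(\gamma)}\to A_{r(\gamma)}$. Put $B=A\rtimes_\alpha\cG$. The algebra $A$ embeds in $\cM(B)$. There is also a nondegenerate morphism $C^*(\cG)\to\cM(B)$, which we extend to multipliers and omit from the notation. We have $B=\overline{A\cdot C^*(\cG)}$. The case \emph{without coefficients} is $A=C(M)$, $B=C^*(\cG)$.

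Let $C_c^\infty(\cG)$ be the convolution algebra of half densities. A smooth section $X$ of $\gA\cG$ acts on it by Lie derivative along the associated right invariant vector field, and $X^*=-X$. For an operator $T$ with a formal adjoint and $k\in C_c^\infty(\cG)$, we write $kT=(T^*k^*)^*$.

\begin{definition}
An element $S\in\cM(B)$ is \emph{of class $C^1$} if for every section $X$ there is $S_X\in\cM(B)$ such that
\begin{equation}\label{C1}
(kX)\,S\,k'-k\,S\,(Xk')=k\,S_X\,k'\qquad\text{for all }k,k'\in C_c^\infty(\cG).
\end{equation}
\end{definition}

\begin{lemma}\label{smooth}
The elements of $A$ of class $C^1$ are dense in $A$.
\end{lemma}

\begin{proof}
Let $b\in A$, and let $h$ be a smooth compactly supported density along the fibers of $r$. Define $h\cdot b\in A$ by $(h\cdot b)_x=\int_{\cG^x}h(\gamma)\,\alpha_\gamma(b_{s(\gamma)})$. Its norm is at most $\|b\|\sup_x\int_{\cG^x}|h|$. If $h\ge0$ has integral $1$ on each fiber and its support shrinks to $M$, then $h\cdot b\to b$ by continuity of the action. It is therefore enough to show that $a=h\cdot b$ is of class $C^1$.

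Since $M$ is compact, $X$ has a complete flow, made of left translations by bisections. These bisections define unitary multipliers $U_t=e^{tX}$ of $C^*(\cG)$ and, through $\alpha$, automorphisms $\alpha^t$ of $A$, with $U_taU_{-t}=\alpha^t(a)$. The relation $\alpha_{\gamma'}\alpha_\gamma=\alpha_{\gamma'\gamma}$ gives $\alpha^t(a)=h^t\cdot b$, where $h^t$ is the left translate of $h$. So $t\mapsto\alpha^t(a)$ is norm differentiable. Differentiating $(kU_t)a(U_{-t}k')=k\alpha^t(a)k'$ at $t=0$ gives \eqref{C1}.
\end{proof}

\subsection{The adiabatic crossed product}

The adiabatic groupoid is $\cG_{ad}=\gA\cG\times\{0\}\cup\cG\times\R_+^*$, with base $M\times\R_+$. Its algebroid is spanned by the sections $uX$. At $u=0$, the Fourier transform identifies $C^*(\gA\cG)$ with $C_0(\gA^*\cG)$ and turns $uX$ into multiplication by $i\langle X,\xi\rangle$.

The groupoid $\cG_{ad}$ acts on $A\otimes C_0(\R_+)$, by $\alpha$ for $u>0$ and trivially for $u=0$. Put
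$$E_A=(A\otimes C_0(\R_+))\rtimes\cG_{ad},\qquad I_A=C_0(\R_+^*,B).$$
Restriction to $u=0$ gives an exact sequence
\begin{equation}\label{adseq}
0\to I_A\longrightarrow E_A\overset{\ev_0}{\longrightarrow}A\otimes_{C(M)}C_0(\gA^*\cG)\to0.
\end{equation}
For full crossed products, this is the usual sequence of a closed invariant set of units (see \cite[Theorem 3]{Paterson}). It passes to reduced crossed products because $\gA\cG$ is amenable.

Let $\epsilon:E_A\to A$ be $\ev_0$ followed by restriction to the zero section. Its kernel is the ideal $J_A=J(\cG,A)$. We drop the index $A$ when there are no coefficients, so that $E=C^*(\cG_{ad})$ and $J=J(\cG)$. Then $E_A=\overline{A\cdot E}$, and $\ev_0(ae)=a\otimes\ev_0(e)$ for $a\in A$, $e\in E$.

An element $e\in E_A$ defines a norm continuous family $(e_u)_{u>0}$ in $B$, which tends to $0$ as $u\to\infty$. The scaling action $\tau$ of $\R_+^*$ is given by $(\tau_te)_u=e_{tu}$.

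\begin{lemma}\label{essential}
The family $(e_u)_{u>0}$ determines $e$. Thus $E_A\subset\cM(I_A)$.
\end{lemma}

\begin{proof}
The regular representation of $E_A$ acts on a Hilbert module over $C_0(\R_+,A)$, and its fiber at $u$ is the regular representation of the crossed product at $u$. Suppose that $e_u=0$ for all $u>0$. Every coefficient $\langle\eta|e\eta'\rangle\in C_0(\R_+,A)$ then vanishes for $u>0$, hence also at $0$. As $\gA\cG$ is amenable, $\ev_0(e)=0$. So $e\in I_A$, and $e=0$.
\end{proof}

\section{Baaj's extension for an action of $\R$}

\subsection{The extension}

Let $\beta$ be a continuous action of $\R$ on a $C^*$-algebra $C$. Write the canonical unitary multipliers of $C\rtimes_\beta\R$ as $Q^{it}$, with $Q$ positive. The crossed product is the closed span of the $Sf(Q)$ with $S\in C$ and $f\in C_0(\R_+^*)$. Allowing $f\in C([0,+\infty])$ gives Baaj's algebra $\Psi^*(C,\beta,\R)\subset\cM(C\rtimes_\beta\R)$. By \cite{Baaj}, there is an exact sequence
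$$0\to C\rtimes_\beta\R\longrightarrow\Psi^*(C,\beta,\R)\xrightarrow{(\sigma_-,\sigma_+)}C\oplus C\to0,$$
where $\sigma_-(Sf(Q))=f(0)S$ and $\sigma_+(Sf(Q))=f(+\infty)S$. The dual action $\hat\beta_t$ fixes $C$ and sends $f(Q)$ to $f(tQ)$.

For a $C^*$-subalgebra $A\subset C$, the algebra $\Psi^*(C,\beta,\R,0,A)$ consists of the elements with $\sigma_-\in A$ and $\sigma_+=0$. Therefore
\begin{equation}\label{baaj}
\Psi^*(C,\beta,\R,0,A)=C\rtimes_\beta\R+A\,(1+Q^2)^{-1}.
\end{equation}

\subsection{Realization by families}

\begin{lemma}\label{families}
Let $D$ be a positive invertible regular multiplier of $B$. Let $C$ be a $C^*$-algebra with $B\subset C\subset\cM(B)$, on which $\beta_t(S)=D^{it}SD^{-it}$ is a continuous action. There is an injective morphism $\rho:\cM(C\rtimes_\beta\R)\to\cM(I_A)$ such that $\rho(B\rtimes_\beta\R)=I_A$ and
$$\rho(Sf(Q))_u=Sf(uD)\qquad\text{for }S\in C,\ f\in C_b(\R_+^*).$$
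\end{lemma}

\begin{proof}
On $B$ the action is implemented by a strictly continuous unitary group. Hence $b\mapsto b$, $Q^{it}\mapsto(u^{it}D^{it})_u$ is an isomorphism from $B\rtimes_\beta\R$ onto $B\otimes C^*(\R)=I_A$.

A faithful nondegenerate representation of $B$ extends to a faithful representation of $C$. The induced regular representation of $C\rtimes_\beta\R$ is faithful, and is nondegenerate on the ideal $B\rtimes_\beta\R$. This ideal is therefore essential, and $\cM(C\rtimes_\beta\R)\subset\cM(B\rtimes_\beta\R)\simeq\cM(I_A)$. This inclusion sends $S$ to the constant family and $f(Q)$ to $(f(uD))_u$.
\end{proof}

\section{Pseudodifferential operators and the action of $\R$}

\subsection{The scalar calculus}

\begin{facts}\label{calculus}
Let $\cH$ be a Lie groupoid with compact base.
\begin{enumerate}
\item (\cite{MP,NWX,Vassout}; see also \cite{Naraghi} for the exact sequence.) The spaces $\cP_m(\cH)$ of compactly supported classical operators of order $m\in\mathbb Z$ form a filtered $*$-algebra of multipliers of $C_c^\infty(\cH)$. The principal symbol $\sigma_m$ is multiplicative, with kernel $\cP_{m-1}(\cH)$. Elliptic operators are invertible modulo $C_c^\infty(\cH)$. Operators of order $0$ are bounded, and their closure $\Psi^*(\cH)\subset\cM(C^*(\cH))$ fits in an exact sequence
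$$0\to C^*(\cH)\longrightarrow\Psi^*(\cH)\overset{\sigma}{\longrightarrow}C(S^*\gA\cH)\to0.$$
\item (\cite[Proposition 21]{Vassout}.) The closure of a symmetric elliptic operator of positive order is a self-adjoint regular multiplier of $C^*(\cH)$.
\end{enumerate}
\end{facts}

Let $N\in\cP_m(\cH)$ be elliptic, with $m>0$ and $N\ge c>0$. By b), $N^{-1}$ is a bounded multiplier and $NC_c^\infty(\cH)$ is dense in $C^*(\cH)$. If $W$ is a parametrix of $N$ and $T\in\cP_m(\cH)$, then on this dense subspace
\begin{equation}\label{parametrix}
TN^{-1}=TW+T(1-WN)\,N^{-1}.
\end{equation}
So $TN^{-1}$ extends to an element of $\Psi^*(\cH)$ with symbol $\sigma_m(T)/\sigma_m(N)$. In particular it belongs to $C^*(\cH)$ if $T$ has order less than $m$.

\subsection{The operator $D$ and its resolvent}\label{D}

Fix a metric on $\gA\cG$ and a positive invertible pseudodifferential operator $D$ with principal symbol $\|\xi\|$. This is the operator $D_1$ of \cite[section 5.1]{DS2}. Choose finitely many sections $X_j$ with $\sum\langle X_j,\xi\rangle^2=\|\xi\|^2$, and put
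$$\Delta=-\sum X_j^2,\qquad V=D^2-\Delta.$$
Only the following properties of $D$ will be used.
\begin{itemize}
\item[(i)] $D\ge c>0$ is self-adjoint and regular, $D^{-1}\in C^*(\cG)$, and $C_c^\infty(\cG)$ is a core for $D$ and for $D^2$.
\item[(ii)] For every section $X$, we have $XD^{-1}\in\Psi^*(\cG)$, with symbol $i\langle X,\xi\rangle/\|\xi\|$.
\item[(iii)] $VD^{-1}$ extends to a bounded multiplier.
\end{itemize}
For $D\in\cP_1(\cG)$ they follow from Facts \ref{calculus} and \eqref{parametrix}, since $V\in\cP_1(\cG)$.

\begin{remark}
The calculus of \cite{Vassout} also contains operators without compact support, such as $(1+\Delta)^{1/2}$. They are covered as well. Such a $D$ is a sum $D'+K$ of symmetric operators, with $D'\in\cP_1(\cG)$ and $K$ regularizing, so that $K$ and $D'K$ are bounded. Thus $D$ and $D^2$ are bounded perturbations of $D'$ and $D'^2$. If $W$ is a parametrix of $D'$, then $1-WD\in C^*(\cG)$, and $T(1-WD)$ is bounded for $T\in\cP_1(\cG)$. So \eqref{parametrix} again gives (i)--(iii).
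\end{remark}

For $u>0$ put
$$R_u=(1+u^2D^2)^{-1}\in C^*(\cG).$$
Let each of $Z$, $Z'$ be either $V$ or a section of $\gA\cG$. By (ii) and (iii), we have bounded multipliers
$$ZR_u=(ZD^{-1})(DR_u),\qquad R_uZ=(Z^*R_u)^*,\qquad ZR_uZ'=(ZD^{-1})(D^2R_u)(Z'^*D^{-1})^*.$$
Since $\|R_u\|\le1$, $\|uDR_u\|\le1$ and $\|u^2D^2R_u\|\le1$, they satisfy
\begin{equation}\label{bounds}
\|ZR_u\|+\|R_uZ\|=O(u^{-1}),\qquad\|ZR_uZ'\|=O(u^{-2}).
\end{equation}

\begin{lemma}\label{commutator}
If $S\in\cM(B)$ is of class $C^1$, then $\|[S,R_u]\|=O(u)$.
\end{lemma}

\begin{proof}
Write $S_j=S_{X_j}$. We claim that
$$[S,R_u]=u^2\Big((R_uV)SR_u-R_uS(VR_u)-\sum_j\big((R_uX_j)S_jR_u+R_uS_j(X_jR_u)\big)\Big).$$
Multiply both sides by $k(1+u^2D^2)$ on the left and by $(1+u^2D^2)k'$ on the right, with $k,k'\in C_c^\infty(\cG)$. By (i), such elements are dense in $C^*(\cG)$. The left side becomes $u^2\big((kD^2)Sk'-kS(D^2k')\big)$. So does the right side, because $D^2=V-\sum X_j^2$ and two applications of \eqref{C1} give
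$$(kX_j^2)Sk'-kS(X_j^2k')=(kX_j)S_jk'+kS_j(X_jk').$$
The claim follows, and \eqref{bounds} gives the estimate.
\end{proof}

\subsection{The action $\beta$}

Write $\Psi=\Psi^*(\cG)$. Let $\Psi_A=\Psi^*(\cG,A)$ be the $C^*$-subalgebra of $\cM(B)$ generated by the products $aP$, with $a\in A$ and $P\in\Psi$. It contains $A$ and $B$, and equals $\Psi$ when there are no coefficients. In \cite{DS2} it is defined as the closed \emph{span} of these products. Corollary \ref{symbol} shows that the two definitions agree.

\begin{proposition}\label{action}
The formula $\beta_t(S)=D^{it}SD^{-it}$ defines a continuous action of $\R$ on $\Psi_A$. The induced action on $\Psi_A/B$ is trivial.
\end{proposition}

\begin{proof}
Consider the $S\in\cM(B)$ such that $[S,D^{it}]$ belongs to $B$ for all $t$ and tends to $0$ in norm as $t\to0$. They form a $C^*$-algebra, and we have to show that it contains $\Psi_A$. By Lemma \ref{smooth} it suffices to treat $S=aP$, with $a\in A$ of class $C^1$ and $P\in\cP_0(\cG)$. This $S$ is of class $C^1$, with $S_X=a_XP+a[X,P]$, because $[X,P]\in\cP_0(\cG)$.

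The continuous function $u\mapsto[S,R_u]$ takes its values in $B$. It is $O(u)$ at $0$ by Lemma \ref{commutator}, and $O(u^{-2})$ at infinity because $D\ge c$. For $0<\operatorname{Re}z<2$, functional calculus gives
$$[S,D^{-z}]=\frac2\pi\,\sin\frac{\pi z}2\int_0^\infty u^z\,[S,R_u]\,\frac{du}u .$$
Let $z$ tend to $-it$. The left side converges strictly to $[S,D^{it}]$. The right side converges in norm, by dominated convergence. Hence $[S,D^{it}]\in B$ and
$$\|[S,D^{it}]\|\le\frac2\pi\,\Big|\sinh\frac{\pi t}2\Big|\int_0^\infty\|[S,R_u]\|\,\frac{du}u .\qedhere$$
\end{proof}

\section{The adiabatic crossed product is Baaj's extension}

By Proposition \ref{action}, Lemma \ref{families} applies to $C=\Psi_A$. We use $\rho$ to identify $\Psi_A\rtimes_\beta\R$ and
$$F_A=\Psi^*(\Psi_A,\beta,\R,0,A)$$
with subalgebras of $\cM(I_A)$. If $R$ denotes the family $(R_u)_{u>0}$, then \eqref{baaj} reads
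\begin{equation}\label{F}
F_A=\Psi_A\rtimes_\beta\R+AR .
\end{equation}
By Lemma \ref{essential}, $E_A$ is also a subalgebra of $\cM(I_A)$. We will show that $E_A=F_A$.

\subsection{The resolvent as an element of $C^*(\cG_{ad})$}

\begin{proposition}\label{resolvent}
Let $X$ be a section of $\gA\cG$. The families $R$ and $uXR$ belong to $E=C^*(\cG_{ad})$, and
$$\ev_0(R)=\frac1{1+\|\xi\|^2},\qquad\ev_0(uXR)=\frac{i\langle X,\xi\rangle}{1+\|\xi\|^2}.$$
\end{proposition}

\begin{proof}
Let $\cH$ be the restriction of $\cG_{ad}$ to $M\times[0,1]$.\footnote{The boundary is irrelevant to the longitudinal calculus. To avoid it, define $\cG_{ad}$ for all $u\in\R$ and pull it back to a circle by $u=\sin\theta$.} The differential operator $N=1-\sum(uX_j)^2=1+u^2\Delta$ is elliptic on $\cH$, and $N\ge1$. Let $T$ be $1$ or $uX$. By \eqref{parametrix}, $TN^{-1}\in C^*(\cH)$. Lift this element to $e\in E$.

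Evaluate the relation $(TN^{-1})Nk=Tk$, $k\in C_c^\infty(\cH)$, at each $u\in[0,1]$. At $u=0$ we find that $\ev_0(e)$ is the function in the statement. For $0<u\le1$ we find $e_u=T_u(1+u^2\Delta)^{-1}$. Now
$$T_uR_u-e_u=-u^2\,(T_uR_uV)\,(1+u^2\Delta)^{-1},$$
since both sides send $(1+u^2\Delta)k$ to $-u^2T_uR_uVk$, for $k\in C_c^\infty(\cG)$. By \eqref{bounds}, this difference is $O(u)$ as $u\to0$.

On the other hand, $T_uR_u$ is $R_u$ or $(XD^{-1})\,uDR_u$. So it is a norm continuous family in $C^*(\cG)$ which tends to $0$ as $u\to\infty$. The same is true of $e_u$. Thus $TR-e\in I$, which proves the proposition.
\end{proof}

\subsection{The case without coefficients}

\begin{proposition}\label{scalar}
We have $E=F$ and $J=\Psi\rtimes_\beta\R$. Moreover $\ev_0(Pf(uD))=\sigma(P)f(\|\xi\|)$ for $P\in\Psi$ and $f\in C_0(\R_+^*)$.
\end{proposition}

\begin{proof}
The action $\beta$ is trivial on $\Psi/C^*(\cG)=C(S^*\gA\cG)$. Taking crossed products by $\R$ therefore gives an exact sequence
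$$0\to I\longrightarrow\Psi\rtimes_\beta\R\overset{\pi}{\longrightarrow}C(S^*\gA\cG)\otimes C_0(\R_+^*)=C_0(\gA^*\cG\setminus M)\to0,$$
with $\pi(Pf(uD))=\sigma(P)f(\|\xi\|)$. For $y\in F$, define a function $\pi(y)$ on $\gA^*\cG$ as follows. Outside the zero section, use the extension of $\pi$ to multipliers. On the zero section, use $\sigma_-(y)\in C(M)$. Then $\pi(gR)=g/(1+\|\xi\|^2)$ for $g\in C(M)$. By \eqref{F}, $\pi$ is thus a morphism $F\to C_0(\gA^*\cG)$, and its kernel is $I$.

Let $L$ be the $C^*$-algebra generated by $I$ and the families $gR$ and $uXR$. By Proposition \ref{resolvent}, $L\subset E$. Also $L\subset F$, because $uXR_u=(XD^{-1})f(uD)$ with $f(t)=t/(1+t^2)$, and $XD^{-1}\in\Psi$. The morphisms $\ev_0$ and $\pi$ agree on $L$, since both vanish on $I$ and both send the other generators to
$$\frac{g}{1+\|\xi\|^2}\qquad\text{and}\qquad\frac{i\langle X,\xi\rangle}{1+\|\xi\|^2}.$$
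These functions separate the points of $\gA^*\cG$ and have no common zero. By the Stone--Weierstrass theorem, $L$ maps onto $C_0(\gA^*\cG)$. As $L$ contains $I$, which is the kernel of $\ev_0$ on $E$ and of $\pi$ on $F$, we get $E=L=F$ and $\ev_0=\pi$. On the zero section this says $\epsilon=\sigma_-$, whence $J=\Psi\rtimes_\beta\R$.
\end{proof}

\subsection{The general case}

\begin{theorem}[Debord--Skandalis]\label{main}
Let a Lie groupoid $\cG$ with compact base act on $A$, and let $D$ be as in section \ref{D}. The formula $\varphi(Sf(Q))_u=Sf(uD)$ defines an isomorphism
$$\varphi:\Psi^*(\cG,A)\rtimes_\beta\R\longrightarrow J(\cG,A).$$
It has a unique extension to an isomorphism
$$\Psi^*(\Psi^*(\cG,A),\beta,\R,0,A)\longrightarrow(A\otimes C_0(\R_+))\rtimes\cG_{ad}.$$
This extension carries $\sigma_-$ to $\epsilon$, and the dual action $\hat\beta$ to the scaling action $\tau$.
\end{theorem}

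\begin{proof}
By Proposition \ref{resolvent}, for $a\in A$ we have $aR\in E_A$ and $\epsilon(aR)=a$. Hence $E_A=J_A+AR$. The projection $e\mapsto e-\epsilon(e)R$ onto $J_A$ is continuous and maps $A\cdot E$ onto $A\cdot J$. So $J_A=\overline{A\cdot J}$ and, taking adjoints, $J_A=\overline{J\cdot A}$.

Now use $J=\Psi\rtimes_\beta\R$. The first equality shows that $J_A$ is the closed span of the families $aPf(uD)$, with $a\in A$, $P\in\Psi$ and $f\in C_0(\R_+^*)$. In particular $J_A\subset\Psi_A\rtimes_\beta\R$.

Conversely, the two equalities give $A\cdot J_A\subset J_A$ and $\Psi\cdot J_A\subset J_A$. The algebra $\Psi_A$ is the closed span of the products $waP$, where $w$ is a word in elements of $A$ and $\Psi$. Since $w\,aPf(uD)\in wJ_A\subset J_A$, we obtain $\Psi_A\rtimes_\beta\R=J_A$. By \eqref{F},
$$F_A=J_A+AR=E_A .$$

The two isomorphisms are thus restrictions of $\rho$. The extension is unique because $J_A$ contains $I_A$ and is therefore essential in $E_A$. Both $\sigma_-$ and $\epsilon$ vanish on $J_A$ and send $aR$ to $a$. Finally, both $\hat\beta_t$ and $\tau_t$ replace $Sf(uD)$ by $Sf(tuD)$.
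\end{proof}

\begin{corollary}[{\cite[Proposition 4.3]{DS2}}]\label{symbol}
We have $\Psi^*(\cG,A)=\overline{A\cdot\Psi^*(\cG)}$, and $aP\mapsto a\otimes\sigma(P)$ gives an exact sequence
$$0\to A\rtimes_\alpha\cG\longrightarrow\Psi^*(\cG,A)\longrightarrow A\otimes_{C(M)}C(S^*\gA\cG)\to0 .$$
\end{corollary}

\begin{proof}
Compute $J_A/I_A$ in two ways, from the theorem and Proposition \ref{action}, and from \eqref{adseq}. This gives an isomorphism
$$C_0(\R_+^*,\Psi_A/B)\simeq C_0\big(\R_+^*,A\otimes_{C(M)}C(S^*\gA\cG)\big).$$
By Proposition \ref{scalar}, it sends the class of $aPf(uD)$ to $f\otimes(a\otimes\sigma(P))$. These classes span a dense subspace, so the isomorphism is $C_0(\R_+^*)$-linear. Its fiber at $1$ gives the exact sequence, and shows that the classes of the $aP$ span a dense subspace of $\Psi_A/B$. Since $B\subset\overline{A\cdot\Psi}$, we conclude that $\Psi_A=\overline{A\cdot\Psi}$.
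\end{proof}

\begin{remark}
The map $\varphi$ of \cite[section 5.3]{DS2} is given for $u>0$ by the same formula as ours, so the two coincide by Lemma \ref{essential}. Together with Corollary \ref{symbol}, this shows that Theorem \ref{main} contains Proposition 5.4 and Theorem 5.6 of \cite{DS2}, with the same algebras and the same maps.
\end{remark}

\end{document}
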